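\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathbf{i}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hgt}{ht}

\title{\bf An optimal twisted Nahm inequality and $P(z)$-tensor product
bifunctors in orbifold theories associated to not-necessarily-abelian groups}
\author{Claude}
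\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a grading-restricted vertex algebra and $W_3$ a surjective product
of $g_1$- and $g_2$-twisted $V$-modules $W_1$ and $W_2$. For $g_1,g_2$ in an
amenable or a compact group, we prove
$\dim (W_3/C_r(W_3))\le\dim (W_1/C_p(W_1))\dim (W_2/C_q(W_2))$ when
$p,q\ge2$ and $r\le p+q-2$. For every other triple $(p,q,r)$ the inequality
fails, even for commuting automorphisms, and for general automorphisms it
fails for every triple. We construct $P(z)$-tensor product bifunctors for
these groups. When $V$ is strongly finitely generated, we construct them for
all groups, and only one factor has to be $C_2$-cofinite, the other being
finitely generated. For general $V$ and general groups, we show that
$P(z)$-tensor products need not exist.
\end{abstract}

\section{Introduction}

Orbifold conformal field theory goes back to the moonshine module \cite{FLM}
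and to the work of Dixon, Harvey, Vafa and Witten \cite{DHVW}. Its chiral data
are twisted modules for a vertex algebra $V$ and twisted intertwining
operators. For general automorphisms, these notions are due to Huang
\cite{H2}, \cite{H3} and to Du and Huang \cite{DH}. A tensor category built
from these data starts with $P(z)$-tensor product bifunctors, and their
existence is a finiteness problem.

In the untwisted case the relevant finiteness is an inequality of Nahm
\cite{N} for quotients by $C_1$-subspaces. See \cite{GK} for a refinement
using other subspaces, \cite{M} for the $C_1$-cofiniteness of fusion products,
and \cite{H4} for a proof of the inequality. In \cite{H5}, Huang proved that a
surjective product $W_3$ of $g_1$- and $g_2$-twisted modules $W_1$ and $W_2$
satisfies
\begin{equation}\label{nahm}
\dim(W_3/C_r(W_3))\le\dim(W_1/C_p(W_1))\,\dim(W_2/C_q(W_2))
\end{equation}
if $g_1$ and $g_2$ commute, $p,q\ge2$ and $r=\min(p,q)$. The case of finite
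orders and $p=q=2$ is due to Yang and Zhu (see \cite[Section 1]{H5}). Let
$\cC_n^G$ be the category of $C_n$-cofinite grading-restricted generalized
$g$-twisted modules for $g$ in a group $G$. Huang deduced that $\cC_n^G$ has
$P(z)$-tensor product bifunctors when $V$ is M\"obius, $G$ is abelian and
$n\ge2$, and he left the case $n=1$ open.

Since then, Tan \cite{T3} has obtained differential equations for abelian
$G$. For finite $G$, crossed braided tensor categories have been constructed
by Xu \cite{X} when $V$ is strongly rational and by Riesen \cite{R} when $V$
is simple, $C_2$-cofinite and of positive energy.

In this paper we find the exact range of \eqref{nahm} and we extend Huang's
construction to infinite nonabelian groups. Call a group of automorphisms of
$V$ \emph{tame} if each subgroup generated by two elements either contains no
nonabelian free group or preserves a positive definite Hermitian form on each
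weight space of $V$. Amenable groups, in particular finite and solvable ones,
are tame, and so are compact groups acting continuously. Our results are as
follows.

For $g_1,g_2$ in a tame group and $p,q\ge2$, we prove
\begin{equation}\label{sharp}
\dim(W_3/C_{p+q-2}(W_3))\le\dim(W_1/C_p(W_1))\,\dim(W_2/C_q(W_2))
\end{equation}
(Theorem \ref{main}). The index is optimal. If $r>p+q-2$, or if $p=1$ or
$q=1$, then \eqref{nahm} fails by an unbounded factor for commuting
automorphisms of $C_2$-cofinite vertex operator algebras. Without tameness it
fails in this way for every $(p,q,r)$ (Theorem \ref{fail}).

For tame $G$ and any grading-restricted vertex algebra $V$, we obtain
bifunctors
$$\boxtimes_{P(z)}:\cC_p^G\times\cC_q^G\longrightarrow\cC_{p+q-2}^G
\qquad(p,q\ge2).$$
If $V$ is strongly finitely generated, we need no condition on $G$ and no
cofiniteness of one of the factors: the $P(z)$-tensor product of a
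$C_2$-cofinite twisted module with any finitely generated lower-bounded
twisted module exists and is $C_n$-cofinite for all $n$ (Theorem
\ref{tensor}). Here $V$ need not be $C_2$-cofinite, simple or M\"obius. If
both tameness and strong finite generation are dropped, $P(z)$-tensor products
in $\cC_n^G$ need not exist. For $n=1$ they need not exist even when $G$ has
order $2$ (Theorem \ref{noexist}). So the $C_1$-cofinite problem of \cite{H5}
has a negative answer in general. Proposition \ref{c1} gives a condition on
eigenvalues under which the answer is positive.

Two facts about a single module underlie the proofs. The first says that for
$n\ge2$ a module is spanned by a complement of its $C_n$-subspace together
with the images of this complement under \emph{single} modes (Proposition
\ref{single}). Its proof uses a shifted version of the degree in Li's
filtration \cite{L2}. The second says that a $C_2$-cofinite twisted module for
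a strongly finitely generated $V$ is $C_n$-cofinite for all $n$, and that the
modes of the generators are nilpotent on an associated graded module (Theorem
\ref{lisse}). For $C_2$-cofinite $V$, results of this kind are in \cite{Bu},
\cite{L2}, \cite{A} and \cite{T2}. The Jacobi identity for intertwining
operators is replaced by an estimate of the type of Fuchs' relation.

Section 2 contains the definitions and this estimate. In Section 3 we prove
the two facts about modules, and in Section 4 the inequalities. The tensor
products are constructed in Section 5 and the counterexamples in Section 6.

Throughout, $V=\coprod_{d\in\Z}V_{(d)}$ is a grading-restricted vertex
algebra, $V_+=\coprod_{d\ge1}V_{(d)}$, and $\ii=\sqrt{-1}$.

\section{Twisted modules and twisted intertwining operators}

Write an automorphism as $g=e^{2\pi\ii\mathcal L_g}$ with
$\mathcal L_g=\mathcal S+\cN$. Here $\cN$ is a weight-preserving locally
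nilpotent derivation, and $\mathcal S$ acts as $\alpha$, where
$0\le\Re\alpha<1$, on the generalized eigenspace $V^{[\alpha]}$ of $g$ with
eigenvalue $e^{2\pi\ii\alpha}$.

A \emph{$g$-twisted module} will mean a lower-bounded generalized $g$-twisted
$V$-module $W=\coprod_{s\in\C}W_{[s]}$ without a $g$-action, as in
\cite[Definition 2.1]{H5}. It carries operators $L(0)$ and $L(-1)$ of weights
$0$ and $1$, and the real parts of its weights are bounded below. Its graded
dual is denoted by $W'$.

It is convenient to label modes by exponents. By \cite[Lemma 2.3]{HY} we can
write
$$Y_W(x^{\cN}v,x)=\sum_{e\in\C}v[e]\,x^e .$$
A \emph{mode} is an operator $v[e]$ with $v\in V_{(d)}^{[\alpha]}$ and
$e\in-\alpha+\Z$. It has weight $d+e$, and it is the operator $v_{-e-1}$ of
\cite{H5}. The coefficient of $x^e(\log x)^k$ in $Y_W(v,x)$ is a multiple of
$(\cN^kv)[e]$. Generation of modules always refers to the action of the modes.

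We use the following standard consequences of the axioms (see \cite{Ba},
\cite{HY}). The $L(-1)$-derivative property gives
\begin{equation}\label{der}
[L(-1),v[e-1]]=(L(-1)v)[e-1]=((e-\cN)v)[e].
\end{equation}
For modes $u[f]$, $v[f']$ and $l\in\Z$, the Jacobi identity gives
\begin{align}\label{bor}
&\sum_{i\ge0}\Big(\Big(\tbinom{\cN-f-1}{i}u\Big)_{l+i}v\Big)[f+f'+1+i]\notag\\
&\quad=\sum_{j\ge0}(-1)^j\tbinom lj
\Big(u[f-l+j]\,v[f'-j]-(-1)^l\,v[f'-l+j]\,u[f-j]\Big).
\end{align}
For $l=0$ this is the \emph{commutator formula}: $[u[f],v[f']]$ is a finite
sum of modes $y^i[f+f'+1+i]$ with $i\ge0$ and $\wt y^i=\wt u+\wt v-1-i$.
Finally, for large $N$ depending only on $u$ and $v$,
\begin{equation}\label{assoc}
\big((x_1-x_2)^NY_W(u,x_1)Y_W(v,x_2)w\big)\big|_{x_1=x_2+x_0}
=x_0^N\,Y_W(Y_V(u,x_0)v,x_2)w .
\end{equation}

For $n\ge1$, the space $C_n(W)$ is spanned by the vectors $v_{\alpha-n}w$ with
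$v\in V_+^{[\alpha]}$ and $w\in W$ (see \cite{H5}, \cite{T1}). By \eqref{der},
\begin{equation}\label{cn}
C_n(W)=\operatorname{span}\{v[e]w\mid v\in V_+,\ \Re e>n-2,\ w\in W\}.
\end{equation}
These spaces decrease as $n$ grows. The module $W$ is \emph{$C_n$-cofinite} if
$\dim (W/C_n(W))<\infty$.

Let $X=\C\setminus\{0,-1\}$ and let $\mathbb H$ be the upper half plane.

\begin{defn}\label{int}
Let $W_1,W_2,W_3$ be $g_1$-, $g_2$-, $g_1g_2$-twisted modules. A \emph{twisted
intertwining operator} of type $\binom{W_3}{W_1W_2}$ is a linear map
$\Y:W_1\otimes W_2\to W_3[\log x]\{x\}$ satisfying
\begin{gather*}
[L(0),\Y(w_1,x)]=x\tfrac d{dx}\Y(w_1,x)+\Y(L(0)w_1,x),\\
[L(-1),\Y(w_1,x)]=\tfrac d{dx}\Y(w_1,x)=\Y(L(-1)w_1,x)
\end{gather*}
and the following \emph{duality property}. For $w_3'\in W_3'$, put
$$\lambda(w_1\otimes w_2)=\lambda_{w_3'}(w_1\otimes w_2)
=\langle w_3',\Y(w_1,-1)w_2\rangle,\qquad\log(-1)=\pi\ii .$$
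Then for $v\in V$ the series
\begin{equation}\label{three}
\begin{gathered}
\lambda(Y_{W_1}(v,\zeta+1)w_1\otimes w_2),\qquad
\lambda(w_1\otimes Y_{W_2}(v,\zeta)w_2),\\
\langle w_3',Y_{W_3}(v,\zeta)\Y(w_1,-1)w_2\rangle
\end{gathered}
\end{equation}
converge absolutely for $0<|\zeta+1|<1$, $0<|\zeta|<1$ and $|\zeta|>1$,
respectively. On $\mathbb H$, with arguments in $(0,\pi)$, their sums are
restrictions of one analytic function $\phi_v$, which extends to a multivalued
analytic function on $X$.

The pair $(W_3,\Y)$ is a \emph{product} of $W_1$ and $W_2$. The \emph{image}
of $\Y$ is the span of the coefficients of all $\Y(w_1,x)w_2$, and the product
is \emph{surjective} if the image is $W_3$.
\end{defn}

\begin{rema}\label{conv}
This is the duality property of \cite{DH} with $w_1$ placed at $-1$. Du and
Huang also require regularity of matrix coefficients containing several vertex
operators. We do not use this condition. It may be added throughout, since it
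is inherited in the construction of Section 5 and holds in the examples of
Section 6. As in \cite{HLZ}, we let the bound on the powers of $\log x$ depend
on the power of $x$. Our inequalities apply a fortiori to operators with a
uniform bound, and our examples contain no logarithms.

If $g_1$ and $g_2$ commute, duality says that after $v$ is replaced by
$(\zeta+1)^{\mathcal L_{g_1}}\zeta^{\mathcal L_{g_2}}v$, the series
\eqref{three} are the expansions of one rational function. This is the Jacobi
identity (see \cite{T3}). The other choice of $(-1)^{\mathcal L_{g_1}}$, made
in \cite{H5}, amounts to replacing $Y_{W_2}(v,x)$ by $Y_{W_2}(g_1v,x)$, which
does not change $C_n(W_2)$.
\end{rema}

\begin{lemma}\label{image}
We have $\lambda_{w_3'}=0$ if and only if $w_3'$ annihilates the image of
$\Y$. The image is a submodule of $W_3$.
\end{lemma}
\begin{proof}
By the $L(0)$-commutator formula, the image is graded and
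$\langle w_3',\Y(w_1,x)w_2\rangle$ is a finite sum of terms $cx^e(\log x)^k$.
If $\lambda_{w_3'}=0$, all derivatives of this sum vanish at $-1$ by the
$L(-1)$-derivative property, so the sum is zero. The converse is clear.

If $\lambda_{w_3'}=0$, then every $\phi_v$ is zero, and the third series in
\eqref{three} shows that $\lambda_{w_3'\circ v[e]}=0$. So the image is stable
under all modes. It is stable under $L(0)$ and $L(-1)$ by their commutator
formulas.
\end{proof}

Fix $w_3'$ and an element of $W_1\otimes W_2$; the functions $\phi_v$ depend
linearly on this element. Let $H=\langle g_1,g_2\rangle$, and let
$U\subset V_{(d)}$ be an $H$-stable subspace with $\phi_v\ne0$ for some
$v\in U$. Let $o_1$ and $o_2$ be the least real parts of the exponents
occurring in the first and second series in \eqref{three} as $v$ runs through
$U$. Let $o_3$ be the greatest such real part in the third series. By
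\eqref{cn},
\begin{equation}\label{o3}
o_3\le r-2\qquad\text{if } d\ge1\text{ and }\langle w_3',C_r(W_3)\rangle=0 .
\end{equation}

\begin{prop}\label{fuchs}
We have $o_1+o_2\le o_3+\frac12(\dim U-1)$. If $H$ is tame, then
$o_1+o_2\le o_3$.
\end{prop}
\begin{proof}
By the equivariance property of twisted modules, continuation counterclockwise
around $-1$ and $0$ changes $\phi_v$ into $\phi_{g_1^{-1}v}$ and
$\phi_{g_2^{-1}v}$. So the branches of $\phi_v$ on $\mathbb H$ are the
$\phi_{hv}$ with $h\in H$.

Say that a multivalued function on $X$ has \emph{type} $(b_1,b_2,b_3)$ if each
branch is $O(|\zeta+1|^{b_1})$, $O(|\zeta|^{b_2})$, $O(|\zeta|^{b_3})$ near
$-1$, $0$, $\infty$, in sectors of bounded angle. A nonzero function of this
type whose branches are all proportional equals
$(\zeta+1)^{\beta_1}\zeta^{\beta_2}P(\zeta)$ for a polynomial $P$ with
$P(0)P(-1)\neq0$. For such a function,
\begin{equation}\label{rankone}
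b_1+b_2\le\Re(\beta_1+\beta_2)\le b_3 .
\end{equation}

Fix $a_1<o_1$, $a_2<o_2$ and $a_3>o_3$. For $v\in U$, the $j$-th derivative of
$\phi_v$ has type $(a_1-j,a_2-j,a_3-j)$. Let $k$ be the dimension of
$\{\phi_v\mid v\in U\}$. The Wronskian of a basis of this space is nonzero,
has proportional branches, and has type $b_i=ka_i-\binom k2$. By
\eqref{rankone}, $a_1+a_2\le a_3+\frac12(k-1)$. This proves the first
assertion.

Suppose that $H$ contains no nonabelian free group. By the Tits alternative
\cite{Ti}, its image in $GL(U)$ is virtually solvable. By the Lie--Kolchin
theorem, a subgroup $H_0$ of finite index $k$ is upper triangular in some
basis of $U$. Let $v$ be the first basis vector with $\phi_v\ne0$. Since
$\{u\in U\mid\phi_u=0\}$ is $H$-stable, $\phi_{hv}$ depends only on the coset
$hH_0$, up to a nonzero constant. Thus $\prod_{h\in H/H_0}\phi_{hv}$ is
nonzero, has proportional branches, and has type $(ka_1,ka_2,ka_3)$. So
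$a_1+a_2\le a_3$.

Suppose that $H$ preserves a positive definite Hermitian form on $U$. Then the
norm of the $U^*$-valued function $\phi$ is single valued, and
$$\log\|\phi(\zeta)\|-a_1\log|\zeta+1|-a_2\log|\zeta|$$
is subharmonic on $X$ and not identically $-\infty$. It tends to $-\infty$ at
$-1$ and $0$, and also at $\infty$ if $a_1+a_2>o_3$. The maximum principle
gives $a_1+a_2\le o_3$.
\end{proof}

\section{Cofiniteness of twisted modules}

In this section $W$ is a $g$-twisted module. The first lemma is standard;
compare \cite[Proposition 3.3]{H5}.

\begin{lemma}\label{span}
Let $n\ge1$ and $W=M+C_n(W)$ with $M$ graded. Then $W$ is spanned by products
of modes $v[e]$, with $v\in V_+$ and $\Re e>n-2$, applied to $M$. If
$\dim M<\infty$, then $\dim\coprod_{\Re s\le N}W_{[s]}$ has a finite bound
depending only on $V$, $g$, $N$ and the graded space $M$.
\end{lemma}
\begin{proof}
The weights $d+e$ of these modes have positive real parts, and only finitely
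many pairs $(d,e)$ occur with $d+\Re e$ below a given bound. Since $W$ is
lower bounded, the first assertion follows by induction on the weight. The
second follows because $\dim V_{(d)}<\infty$.
\end{proof}

In particular, a $C_n$-cofinite module is finitely generated and grading
restricted. For $n\ge2$, products of length one suffice.

\begin{prop}\label{single}
Let $n\ge2$ and $W=M+C_n(W)$ with $M$ graded. Then
$$W=M+\operatorname{span}\{v[e]m\mid v\in V_+,\ \Re e>n-2,\ m\in M\}.$$
\end{prop}
\begin{proof}
Otherwise some nonzero $\mu\in W_{[s]}^*\subset W'$ annihilates the right-hand
side. Let $N_0$ be a lower bound for the real parts of the weights of $W$.
Only finitely many pairs $(d,e)$ belong to nonzero modes with $d\ge1$,
$\Re e>n-2$ and $d+\Re e\le\Re s-N_0$. Choose a real number $a>n-2$ smaller
than all these $\Re e$. Note that $a>0$.

Define the \emph{height} of a mode by
$$\hgt v[e]=\Re e+\min(\wt v-1,0).$$
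For $v\in V_+$ this is just $\Re e$. By repeated use of \eqref{der}, a mode of
positive height equals a mode of the same height of an element of $V_+$. By
the commutator formula, the commutator of modes of heights $t$ and $t'$ is a
sum of modes of heights at least $t+t'+1$.

The \emph{excess} of a word $\xi_1\cdots\xi_k$ in modes is
$\sum_i(\hgt\xi_i-a)$. Call the word \emph{visible} if
$\mu\circ\xi_1\cdots\xi_k\ne0$, and \emph{high} if all $\hgt\xi_i>a$. The
empty word is visible and high. Each factor of a high word raises the real
part of the weight by more than $1$, so visible high words have only finitely
many excesses. Let $S$ be the largest. It is attained by a word
$\xi=v^1[e_1]\cdots v^k[e_k]$ with $v^i\in V_+$.

By the choices of $a$ and $S$, the functional $\mu\circ\xi$ vanishes on
$C_n(W)$. Hence $\mu(\xi m)\ne0$ for some homogeneous $m\in M$. Since
$\mu(M)=0$, we have $k\ge1$.

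We claim that \emph{a visible word of excess at least $S$ has excess $S$, and
all its factors have height at least $a$.} We use induction on the length.
Reordering the factors changes the word by shorter words of excess at least
$S+a+1$, and these are not visible by the induction hypothesis. So we may move
the factors of height greater than $a$ to the left. They form a visible high
word, which has excess at most $S$. Each remaining factor contributes at most
$0$ to the excess, and so contributes exactly $0$. This proves the claim.

Choose $u^i=\cN^{j_i}v^i$, with $\sum j_i$ maximal, such that
$\mu(u^1[f_1]\cdots u^k[f_k]m)\ne0$ for some $f_1,\dots,f_k$. For any such
$f_i$, comparison of weights gives $\sum f_i=\sum e_i$. So the word has excess
$S$, and $\Re f_i\ge a$ for all $i$ by the claim. By the maximality of
$\sum j_i$, the series
$$R(x_1,\dots,x_k)=\mu(Y_W(u^1,x_1)\cdots Y_W(u^k,x_k)m)$$
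contains no logarithms. Therefore
\begin{equation}\label{poly}
0\ne R\in x_1^{c_1}\cdots x_k^{c_k}\,\C[x_1,\dots,x_k],\qquad\Re c_i\ge a .
\end{equation}

Suppose that $k\ge2$, and let $j\ge0$ be the order to which the polynomial in
\eqref{poly} vanishes on $x_1=x_2$. By \eqref{assoc}, the coefficient of
$x_0^j$ in $R(x_2+x_0,x_2,\dots,x_k)$ is
$$\mu(Y_W(u^1_{-j-1}u^2,x_2)Y_W(u^3,x_3)\cdots Y_W(u^k,x_k)m).$$
It is a nonzero element of
$x_2^{c_1+c_2}x_3^{c_3}\cdots x_k^{c_k}\C[x_2,\dots,x_k]$. Moreover
$u^1_{-j-1}u^2\in V_+$ and $\Re(c_1+c_2)\ge2a\ge a$. So \eqref{poly} holds with
$k-1$ vertex operators. Repeating this step, we obtain \eqref{poly} with
$k=1$. This contradicts the choice of $\mu$.
\end{proof}

A graded subspace $E\subset V_+$ \emph{strongly generates} $V$ if $V$ is
spanned by the vectors $u^1_{-n_1}\cdots u^k_{-n_k}\one$ with $u^i\in E$ and
$n_i\ge1$. Then $V=\C\one\oplus V_+$. If $E$ can be chosen finite dimensional,
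$V$ is \emph{strongly finitely generated}.

\begin{lemma}\label{gen}
Let a $g$-stable subspace $E$ strongly generate $V$. Let $y[e]$ be a mode with
$\wt y=d\ge1$, and let $w\in W$.
\begin{enumerate}
\item The vector $y[e]w$ is a linear combination of vectors
$u^1[e_1]\cdots u^k[e_k]w$ with $u^i\in E$ and $\sum\wt u^i\le d$.
\item If $\sigma\ge0$, $\tau\in\{0,-1\}$ and $\Re e>\sigma d+\tau$, then
$y[e]w$ is a sum of vectors $u[f]\tilde w$ with $u\in E$, $\tilde w\in W$ and
$\Re f>\sigma\wt u+\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $d$. We may assume that $y=u_lv$ with $u\in E$ and
$l\le-1$, so that $\wt u+\wt v\le d$. Apply \eqref{bor} with $f+f'+1=e$. The
left-hand side is $y[e]$ plus modes with exponents $e+i$ of vectors of weights
$d-i$, for $i\ge1$. This gives Part 1.

For Part 2, choose $f$ with
$\sigma\wt u+\tau-1<\Re f\le\sigma\wt u+\tau$. The terms beginning with
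$u[f-l+j]$ have the required form. For the other terms, we have
$$\Re(f'-l+j)\ge\Re(e-f)>\sigma\wt v,\qquad\Re(e+i)>\sigma d\quad(i\ge1).$$
These terms are covered by the induction hypothesis, or vanish because
$\one[e']=0$ for $\Re e'>0$.
\end{proof}

For the rest of this section, $V$ is strongly finitely generated. We take
$E=\coprod_{d=1}^{d_0}V_{(d)}$ for a large $d_0$, so that $E$ is stable under
all automorphisms. Fix a basis of $E$ adapted to the spaces
$V_{(d)}^{[\alpha]}$, and call the modes of its elements \emph{basic}.

Let $W$ be generated by a finite-dimensional graded subspace $M$. Let $F_jW$
be the span of the vectors $v^1[e_1]\cdots v^k[e_k]m$ with $m\in M$ and
$\sum\wt v^i\le j$. A mode $v[e]$ acts on $\gr W=\coprod_jF_jW/F_{j-1}W$ with
degree $\wt v$. These actions commute, by the commutator formula, and $M$
generates $\gr W$ under the basic modes, by Lemma \ref{gen}. For some $c\ge0$,
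the modes $u[e]$ with $u\in E$ and $\Re e<-c$ annihilate $M$, and hence
annihilate $\gr W$.

\begin{thm}\label{lisse}
Let $V$ be strongly finitely generated and let $W$ be $C_2$-cofinite. Then
every basic mode is nilpotent on $\gr W$, and $W$ is $C_n$-cofinite for all
$n$.
\end{thm}
\begin{proof}
The \emph{slope} of a mode $v[e]$ with $v\in V_+$ is $\Re e/\wt v$. Among the
basic modes that are nonzero on $\gr W$, only finitely many have slope below a
given bound. For $\sigma\ge0$, let $N_\sigma$ be the sum of the images of all
modes of slope greater than $\sigma$, and let $Q_\sigma=W/N_\sigma$. By Lemma
\ref{gen}, basic modes suffice in this definition. We have $N_0=C_2(W)$ and
$N_{n-2}\subset C_n(W)$ for $n\ge2$.

We first show that \emph{$\dim Q_\sigma<\infty$ if and only if all basic modes
of slope at most $\sigma$ are nilpotent on $\gr W$.} If they are nilpotent,
then $\gr W$ is finite dimensional modulo the images of the other basic modes,
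and this quotient maps onto $\gr Q_\sigma$.

Conversely, suppose that $\dim Q_\sigma<\infty$. Choose $\sigma'>\sigma$ such
that no basic mode has slope in $(\sigma,\sigma')$. By induction on the
weight, $W$ is spanned by products of basic modes of slope at least $\sigma'$
applied to a finite set of homogeneous vectors. Such a mode $u[e]$ raises the
real part of the weight by at least $(1+\sigma')\wt u$. So there is a constant
$c'$ such that
$$W_{[s]}\subset F_jW\qquad\text{for } j\ge\frac{\Re s}{1+\sigma'}+c' .$$
Let $u[e]$ have slope at most $\sigma$, let $d=\wt u$, and let $m\in M$ be
homogeneous. The weight of $u[e]^km$ has real part at most
$kd(1+\sigma)+\Re\wt m$. Hence $u[e]^km\in F_{kd-1}W$ for large $k$, and
$u[e]$ is nilpotent on $\gr W$.

It remains to prove that all basic modes are nilpotent. Suppose not, and let
$\sigma$ be the least slope of one that is not nilpotent. Since
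$\dim Q_0<\infty$, we have $\sigma>0$. Also $\dim Q_\sigma=\infty$.

Call $\Re e-\sigma\wt v$ the \emph{level} of $v[e]$. Modes of positive level
map $W$ into $N_\sigma$. The commutator of modes of levels $t$ and $t'$ is a
sum of modes of levels at least $t+t'+1+\sigma$. By \eqref{der}, taking the
commutator with $L(-1)$ raises the level by $1$. Therefore $L(-1)$ and all
modes of level at least $-1$ act on $Q_\sigma$. Because $\sigma>0$, they all
commute on $Q_\sigma$ with the modes of level $0$.

Thus $Q_\sigma$ is a module for the polynomial ring $P$ in the finitely many
basic modes of slope $\sigma$. It is finitely generated, because the basic
modes of smaller slope are nilpotent on $\gr W$ and almost all of them are
zero there. If $u[e]$ is one of the variables of $P$, then $e\ne0$, and
\eqref{der} gives
$$u[e]=\big[L(-1),((e-\cN)^{-1}u)[e-1]\big].$$
This is a commutator of two $P$-linear endomorphisms of $Q_\sigma$. Let
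$\mathfrak m$ be a maximal ideal of $P$ with
$Q_\sigma/\mathfrak mQ_\sigma\ne0$. On this finite-dimensional space, $u[e]$
is a scalar of trace zero, so $u[e]\in\mathfrak m$. Hence $Q_\sigma$ is
supported at the origin and is finite dimensional, a contradiction.
\end{proof}

\section{Twisted Nahm inequalities}

In this section $W_1$ and $W_2$ are $g_1$- and $g_2$-twisted modules and
$(W_3,\Y)$ is a surjective product. The annihilator $C_r(W_3)^\perp\subset W_3'$
is the graded dual of $W_3/C_r(W_3)$. By Lemma \ref{image}, we have
$\dim(W_3/C_r(W_3))\le\dim L$ whenever $L\subset W_1\otimes W_2$ is a
finite-dimensional subspace such that
\begin{equation}\label{test}
w_3'\in C_r(W_3)^\perp\ \text{ and }\ \lambda_{w_3'}(L)=0
\quad\Longrightarrow\quad\lambda_{w_3'}=0 .
\end{equation}
This reduction is the one used in \cite{H4} and \cite{H5}.

\begin{thm}\label{main}
Let $\langle g_1,g_2\rangle$ be tame and let $p,q\ge2$. If $W_1$ is
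$C_p$-cofinite and $W_2$ is $C_q$-cofinite, then
$$\dim(W_3/C_{p+q-2}(W_3))\le\dim(W_1/C_p(W_1))\,\dim(W_2/C_q(W_2)).$$
\end{thm}
\begin{proof}
Choose graded complements $M_1$ and $M_2$ of $C_p(W_1)$ and $C_q(W_2)$. We
prove \eqref{test} for $r=p+q-2$ and $L=M_1\otimes M_2$. Suppose that
$w_3'\in C_r(W_3)^\perp$, and that $\lambda=\lambda_{w_3'}$ vanishes on $L$ but
is not zero.

Let $\tau_1$ be the least value of $\Re(\wt w_1+\wt m_2)$ over homogeneous
$w_1\in W_1$ and $m_2\in M_2$ with $\lambda(w_1\otimes m_2)\ne0$. Such pairs
exist: by duality, the space of $w_2$ with $\lambda(W_1\otimes w_2)=0$ is
stable under all modes, and $M_2$ generates $W_2$. The least value is attained
by Lemma \ref{span}. Define $\tau_2$ in the same way, using $M_1\otimes W_2$.

By Proposition \ref{single} and $\lambda(L)=0$, the value $\tau_1$ is attained
at a vector $u[e]m_1\otimes m_2$ with $m_1\in M_1$, $u\in V_{(d)}$, $d\ge1$
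and $\Re e>p-2$. Apply Proposition \ref{fuchs} to $U=V_{(d)}$ and
$m_1\otimes m_2$, and put $s=d+\Re(\wt m_1+\wt m_2)$. By the definitions of
$\tau_1$ and $\tau_2$,
$$o_1=\Re e>p-2,\qquad\tau_1=s+o_1,\qquad\tau_2\le s+o_2 .$$
By Proposition \ref{fuchs} and \eqref{o3}, $o_1+o_2\le p+q-4$. Therefore
$$\tau_2-\tau_1\le o_2-o_1\le p+q-4-2o_1<q-p .$$
The same argument with the two modules interchanged gives
$\tau_1-\tau_2<p-q$. These two inequalities contradict each other.
\end{proof}

\begin{rema}
In \cite[Theorem 4.1]{H5}, $W_3$ is not assumed to be lower bounded. Our proof
uses duality only for $w_3'\in C_r(W_3)^\perp$ and $v\in V_+$. For these, the
third series in \eqref{three} is truncated, and duality follows from the
Jacobi identity. So \eqref{sharp} holds in the full setting of that theorem.
\end{rema}

For arbitrary automorphisms there is still a uniform bound. It is obtained
from Theorem \ref{lisse} by an argument related to the proof of the finiteness
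of conformal blocks in \cite{AN}.

\begin{thm}\label{one}
Let $V$ be strongly finitely generated and let $g_1,g_2$ be arbitrary. Suppose
that one of $W_1,W_2$ is $C_2$-cofinite and the other is finitely generated.
Then $\dim(W_3/C_2(W_3))$ has a finite bound depending only on $W_1$ and
$W_2$.
\end{thm}
\begin{proof}
The argument is symmetric, so let $W_1$ be $C_2$-cofinite. Filter $W_j$ as in
Section 3, using a finite-dimensional generating space $M_j$. Give
$W_1\otimes W_2$ the tensor product filtration $F_s$. Its associated graded
space $\gr W_1\otimes\gr W_2$ is generated by $M_1\otimes M_2$ under the basic
modes of the two factors, which all commute. Choose $c\ge0$ such that the
modes $u[e]$ with $u\in E$ and $\Re e<-c$ annihilate $\gr W_1$ and $\gr W_2$.

Let $\Xi$ be the finite set of basic modes $u[e]$ on $W_1$ with
$|\Re e|\le c+\dim E$. By Theorem \ref{lisse}, the graded subspace
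$\C[\Xi](M_1\otimes M_2)$ of $\gr W_1\otimes\gr W_2$ is finite dimensional.
Let $L\subset W_1\otimes W_2$ be spanned by lifts of a homogeneous basis of
it. We prove \eqref{test} for this $L$ and $r=2$.

Let $w_3'\in C_2(W_3)^\perp$ and suppose that $\lambda=\lambda_{w_3'}\ne0$.
Let $s$ be minimal with $\lambda(F_s)\ne0$, and let $\bar\lambda$ be the
induced functional on $F_s/F_{s-1}$. It is nonzero on some monomial in basic
modes applied to a vector of $M_1\otimes M_2$. Choose such a monomial with the
fewest factors outside $\Xi$.

Suppose that it has a factor $\xi\notin\Xi$, which is a mode of a vector of
weight $d$. Write the monomial as $\xi\bar t$, where $\bar t$ is the class of
$t\in F_{s-d}$. Apply Proposition \ref{fuchs} to $U=V_{(d)}$ and $t$. The
coefficients of the first two series in \eqref{three} are values of
$\bar\lambda$ on modes of $V_{(d)}$ applied to $\bar t$. So they are not all
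zero, and $o_1,o_2\ge-c$. Since $o_3\le0$, we obtain $o_1\le c+\dim E$. Hence
$\bar\lambda(\xi'\bar t)\ne0$ for a mode $\xi'\in\Xi$ of a vector of weight
$d$. This contradicts the choice of the monomial.

Thus all factors lie in $\Xi$, and so $\lambda(L)\ne0$.
\end{proof}

In the $C_1$-cofinite case we have the following result. The example with
$p=q=r=1$ in Section 6, where $\alpha_1=\alpha_2=\frac12$, shows that its
strict inequality cannot be relaxed.

\begin{prop}\label{c1}
Let $g_1$ and $g_2$ commute, and let $V$ be strongly generated by a subspace
$E$ stable under both. Suppose that $\Re(\alpha_1+\alpha_2)<1$ for every
nonzero joint generalized eigenspace $E^{[\alpha_1,\alpha_2]}$. If $W_1$ and
$W_2$ are $C_1$-cofinite, then \eqref{nahm} holds with $p=q=r=1$.
\end{prop}
\begin{proof}
Let $M_j$ be a graded complement of $C_1(W_j)$, and suppose that $\lambda$
violates \eqref{test} for $r=1$ and $L=M_1\otimes M_2$. Choose homogeneous
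$w_1,w_2$ with $\lambda(w_1\otimes w_2)\ne0$ and $\Re(\wt w_1+\wt w_2)$
minimal. By Lemma \ref{gen} with $\sigma=0$ and $\tau=-1$, we may assume that
one of them, say $w_1$, is $u[e]w$ with $\Re e>-1$ and
$u\in U=E^{[\alpha_1,\alpha_2]}\cap V_{(d)}$.

Apply Proposition \ref{fuchs} to $U$ and $w\otimes w_2$. By minimality,
$o_j\ge\Re e>-1$ for $j=1,2$. Since $o_j\in-\Re\alpha_j+\Z$, we obtain
$o_j\ge-\Re\alpha_j$. So $o_1+o_2>-1\ge o_3$, a contradiction.
\end{proof}

\section{$P(z)$-tensor products of twisted modules}

Fix $z\in\C^\times$. A twisted $P(z)$-intertwining map is the value
$\Y(\cdot,z)\cdot$ of a twisted intertwining operator, with
$0\le\arg z<2\pi$. It determines $\Y$, as in Lemma \ref{image}. So the
definition in \cite{DH} and \cite{H5} can be stated as follows.

\begin{defn}
A \emph{$P(z)$-tensor product} of $W_1$ and $W_2$ in a category $\cC$ of
twisted modules is a pair $(T,\Y_T(\cdot,z)\cdot)$, where $(T,\Y_T)$ is a
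product with $T$ in $\cC$, with the following property. For every product
$(W,\Y)$ with $W$ in $\cC$, there is a unique module map $f:T\to W$ with
$f\circ\Y_T=\Y$. We write $T=W_1\boxtimes_{P(z)}W_2$.
\end{defn}

We construct $T$ as an inverse limit, as Miyamoto \cite{M} does in the
untwisted case. No contragredient modules are needed.

\begin{prop}\label{limit}
Suppose that $\dim(W/C_1(W))$ is bounded as $W$ runs through the surjective
products of $W_1$ and $W_2$. Then $W_1\boxtimes_{P(z)}W_2$ exists in the
category of all twisted modules, and it is a surjective product.
\end{prop}
\begin{proof}
For surjective products, write $W\ge\widetilde W$ if there is a module map
$W\to\widetilde W$ compatible with the intertwining operators. Such a map is
unique and surjective. The set of isomorphism classes is directed: by Lemma
\ref{image}, the image of $\Y\oplus\widetilde\Y$ in $W\oplus\widetilde W$ is an
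upper bound for $W$ and $\widetilde W$.

Choose $W^0$ with $\dim(W^0/C_1(W^0))$ maximal. For $W\ge W^0$, the map
$W/C_1(W)\to W^0/C_1(W^0)$ is an isomorphism of graded spaces. By Lemma
\ref{span}, for each $N$ the dimension of $\coprod_{\Re s\le N}W_{[s]}$ is
bounded independently of $W\ge W^0$. So the inverse system is eventually
constant in these weights.

Put $T=\coprod_s\varprojlim W_{[s]}$. This is a lower-bounded graded subspace
of the direct product of the modules $W$. The modes, $L(0)$ and $L(-1)$ are
homogeneous, so they act on $T$, and the axioms of a $g_1g_2$-twisted module
hold componentwise. The coefficients of the operators $\Y$ define in the same
way a map $\Y_T:W_1\otimes W_2\to T[\log x]\{x\}$. Each element of $T'$ factors
through some $W$. So each matrix coefficient of $\Y_T$, with or without vertex
operators, is a matrix coefficient for some $(W,\Y)$. Hence $(T,\Y_T)$ is a
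surjective product.

Given any product $(W,\Y)$, the projection of $T$ onto the image of $\Y$ is a
module map $f$ with $f\circ\Y_T=\Y$. It is unique because $\Y_T$ is
surjective.
\end{proof}

\begin{thm}\label{tensor}
Let $V$ be a grading-restricted vertex algebra, $G$ a group of automorphisms
of $V$, and $z\in\C^\times$.
\begin{enumerate}
\item If $G$ is tame and $p,q\ge2$, then $P(z)$-tensor products define a
bifunctor $\cC_p^G\times\cC_q^G\to\cC_{p+q-2}^G$, and
$W_3=W_1\boxtimes_{P(z)}W_2$ satisfies \eqref{sharp}.
\item Let $V$ be strongly finitely generated and $G$ arbitrary. If one of the
twisted modules $W_1,W_2$ is $C_2$-cofinite and the other is finitely
generated, then $W_1\boxtimes_{P(z)}W_2$ exists, is functorial in both
variables, and is $C_n$-cofinite for all $n$.
\end{enumerate}
In both cases the universal property holds among all twisted modules, and
$\cC_n^G$ has a $P(z)$-tensor product bifunctor for every $n\ge2$.
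\end{thm}
\begin{proof}
Since $C_r(W)\subset C_1(W)$, Theorems \ref{main} and \ref{one} give the
hypothesis of Proposition \ref{limit}. The tensor product is itself a
surjective product. So it satisfies \eqref{sharp} in Case 1. In Case 2 it is
$C_2$-cofinite, and hence $C_n$-cofinite for all $n$ by Theorem \ref{lisse}.
It is grading restricted by Lemma \ref{span}.

For module maps $f_j:W_j\to\widetilde W_j$, compose the intertwining operator
of $\widetilde W_1\boxtimes_{P(z)}\widetilde W_2$ with $f_1\otimes f_2$. This
gives a product of $W_1$ and $W_2$, and the universal property defines
$f_1\boxtimes_{P(z)}f_2$. Uniqueness gives functoriality. Finally,
$\cC_{2n-2}^G\subset\cC_n^G$ for $n\ge2$.
\end{proof}

\begin{rema}
Under the hypotheses of Proposition \ref{c1}, the same proof gives a
$C_1$-cofinite $P(z)$-tensor product. Also, suppose that a group commuting
with $g_1$ and $g_2$ acts compatibly on $W_1$ and $W_2$. Equivariant products
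are closed under direct sums and images, so the inverse limit may be taken
over them. For abelian $G$, this gives Theorem \ref{tensor} for the modules
with $G$-actions of \cite{H5}.
\end{rema}

\section{Counterexamples}

\begin{thm}\label{fail}
Let $p,q,r\ge1$. There are $C_2$-cofinite vertex operator algebras
$V=\C\one\oplus V_+$, automorphisms $g_1,g_2$ of finite order, and surjective
products $W_3$ of $g_1$- and $g_2$-twisted modules $W_1$ and $W_2$, for which
$$\frac{\dim(W_3/C_r(W_3))}{\dim(W_1/C_p(W_1))\,\dim(W_2/C_q(W_2))}$$
is arbitrarily large. If $r>p+q-2$ or $\min(p,q)=1$, then $g_1$ and $g_2$ can
be chosen to commute.
\end{thm}

\begin{thm}\label{noexist}
For each $n\ge1$ there are a M\"obius vertex algebra $V=\C\one\oplus V_+$, a
group $G$ generated by two automorphisms of finite order, and two objects of
$\cC_n^G$ that have no $P(z)$-tensor product in $\cC_n^G$. For $n=1$, the
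group can be chosen of order $2$.
\end{thm}

The examples are square-zero extensions. The automorphisms come from the
monodromy of four-point functions of Virasoro minimal models.

\subsection{A construction from four-point functions}

Let $A$ be a tensor product of minimal Virasoro vertex operator algebras
$L(c,0)$. It is rational, its fusion rules are $0$ or $1$, and its irreducible
modules and the intertwining operators among them are tensor products of those
of the factors \cite{W}, \cite{DMZ}. It is $C_2$-cofinite, and its irreducible
modules are $C_n$-cofinite for all $n$ \cite{Bu}. By the Virasoro commutator
formulas, a nonzero intertwining operator among irreducible modules has a
nonzero matrix coefficient on the three lowest weight vectors. We write $h(M)$
for the lowest weight of a module $M$.

Fix irreducible $A$-modules $B,M_1,M_2,N_3$. Let $N_1$, $N_2$ and $M_3$ be the
direct sums of the irreducible modules $N$, each taken once, for which the
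fusion rules of types
$$\tbinom N{B\,M_1}\text{ and }\tbinom{N_3}{N\,M_2},\qquad
\tbinom N{B\,M_2}\text{ and }\tbinom{N_3}{M_1\,N},\qquad
\tbinom N{M_1M_2}\text{ and }\tbinom{N_3}{B\,N},$$
respectively, are nonzero. Fix intertwining operators $\cZ_1,\cZ_2,\cZ_3$ of
types $\binom{N_3}{N_1M_2}$, $\binom{N_3}{M_1N_2}$, $\binom{M_3}{M_1M_2}$ with
nonzero components on all summands. For intertwining operators $\cX_j$ of type
$\binom{N_j}{B\,M_j}$, consider
\begin{equation}\label{blocks}
\begin{gathered}
\langle y',\cZ_1(\cX_1(b,\zeta+1)m_1,-1)m_2\rangle,\qquad
\langle y',\cZ_2(m_1,-1)\cX_2(b,\zeta)m_2\rangle,\\
\langle y',\cX_3(b,\zeta)\cZ_3(m_1,-1)m_2\rangle .
\end{gathered}
\end{equation}
We use the associativity and commutativity of intertwining operators for $A$
\cite{H1} in the following form. The series \eqref{blocks} converge in the
regions of Definition \ref{int} and extend to multivalued functions on $X$.
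Their branches on $\mathbb H$ identify each of the three spaces of operators
$\cX_j$ with one and the same finite-dimensional space $\cE$ of functions with
values in $(N_3'\otimes B\otimes M_1\otimes M_2)^*$.

Assume that $\cE\ne0$, and let $\cX_j^\Psi$ correspond to $\Psi\in\cE$. Define
$g_j\in GL(\cE)$ by
$$\cX_j^{g_j\Psi}(b,e^{2\pi\ii}x)=\cX_j^\Psi(b,x),\qquad j=1,2,3 .$$
These operators have finite order, because all weights are rational. Their
inverses are the monodromies around $-1$, around $0$, and along a large
counterclockwise circle. Based in $\mathbb H$, this circle goes first around
$-1$ and then around $0$. Hence $g_3=g_1g_2$.

Now assume that $h(B)$ is a positive integer. Let $D$ be one of the following
modules for $\mathfrak{sl}_2=\langle L(-1),L(0),L(1)\rangle$: the trivial
module $\C^K$, or $\coprod_{h=1}^KD_h$ with $K\le\infty$, where $D_h$ is
irreducible of lowest weight $h$. In both cases $\dim(D/L(-1)D)=K$. Put
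$$J=\cE\otimes B\otimes D,\qquad V=A\oplus J,\qquad
W_j=M_j\oplus(N_j\otimes D)\quad(j=1,2,3).$$
The vertex operators of $A$ act on the factors $B,M_j,N_j$, and
$\mathfrak{sl}_2$ acts diagonally. We give $V$ the structure of the
square-zero extension of $A$ by the module $J$ (see \cite{L1}). Thus $J$ acts
on $A$ by skew-symmetry and on $J$ by zero. This is a grading-restricted
M\"obius vertex algebra, and $GL(\cE)$ acts on it by automorphisms. If
$D=\C^K$, then $V$ is a finite sum of irreducible $A$-modules and is a
$C_2$-cofinite vertex operator algebra.

Let $J$ annihilate $N_j\otimes D$, and for $m\in M_j$ put
$$Y_{W_j}(\Psi\otimes b\otimes t,x)m=\cX_j^\Psi(b,x)m\otimes e^{xL(-1)}t .$$
Then $W_j$ is a $g_j$-twisted module. Indeed, equivariance is the definition
of $g_j$, and the $L(0)$- and $L(-1)$-formulas follow from those for
$\cX_j^\Psi$. The Jacobi identity for $A\times J$ is that of $\cX_j^\Psi$. For
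$J\times A$ it follows from this by skew-symmetry and equivariance, and for
$J\times J$ all its terms vanish.

For $m_j\in M_j$, $y_j\in N_j$ and $t,t'\in D$, define
\begin{align*}
\Y(m_1,x)m_2&=\cZ_3(m_1,x)m_2,&
\Y(y_1\otimes t,x)m_2&=\cZ_1(y_1,x)m_2\otimes e^{xL(-1)}t,\\
\Y(m_1,x)(y_2\otimes t)&=\cZ_2(m_1,x)y_2\otimes t,&
\Y(y_1\otimes t,x)(y_2\otimes t')&=0 .
\end{align*}
The $L(0)$- and $L(-1)$-formulas, and duality for $v\in A$, follow from the
properties of the $\cZ_j$. For $v=\Psi\otimes b\otimes t$, the three series
\eqref{three} vanish except on the components $w_1\in M_1$, $w_2\in M_2$ and
$w_3'=y'\otimes t^*\in N_3'\otimes D'$. On these components they are the three
expansions \eqref{blocks} of $\Psi$, each multiplied by the polynomial
$\langle t^*,e^{\zeta L(-1)}t\rangle$. So $(W_3,\Y)$ is a product. It is
surjective because $\cZ_2$ and $\cZ_3$ are.

A matrix coefficient with two vertex operators from $J$ is zero, and vertex
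operators from $A$ contribute only rational functions. So the additional
condition mentioned in Remark \ref{conv} also holds.

Put $e_j=h(N_j)-h(B)-h(M_j)$ for $j=1,2,3$.

\begin{lemma}\label{count}
Let $n\ge1$.
\begin{enumerate}
\item If $j\in\{1,2\}$ and $e_j>n-2$, then $N_j\otimes D\subset C_n(W_j)$. So
$\dim(W_j/C_n(W_j))$ is finite and independent of $D$.
\item If $e_3\le n-2$, then $\dim(W_3/C_n(W_3))\ge K$.
\item If $K<\infty$, then $W_3$ is $C_n$-cofinite.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C\subset C_n(W_j)$ be the span of the $v[e]m$ with $v\in J$, $m\in M_j$
and $e>n-2$. The Virasoro operators $L^{(i)}(-k)$, $k\ge1$, of the factors of
$A$ are modes with exponents at least $-1$. By the commutator formula, they
preserve $C$.

Let $N$ be an irreducible summand of $N_j$. It is generated under these
operators by a lowest weight vector $y$. We can choose $\Psi$, a lowest weight
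vector $b\in B$, and a lowest weight vector $m$ of a summand of $M_j$, such
that
$$\cX_j^\Psi(b,x)m\in x^e(y+xN[[x]]).$$
For $j=1,2$ we have $e\ge e_j$. If $e_j>n-2$, the leading coefficient of
$Y_{W_j}(\Psi\otimes b\otimes t,x)m$ shows that $y\otimes t\in C$. Hence
$N\otimes t\subset C$, which proves Part 1.

For $j=3$ and $e+l>n-2$, the coefficient of $x^{e+l}$ shows in the same way
that
$$N_3\otimes L(-1)^lt\subset C+\sum_{i<l}N_3\otimes L(-1)^it .$$
If $K<\infty$, then $D$ is finitely generated under $L(-1)$. Since $M_3$ and
$N_3$ are $C_n$-cofinite $A$-modules, Part 3 follows.

For Part 2, let $y'\in N_3'$ have lowest weight, and let $t^*\in D'$
annihilate $L(-1)D$. By comparison of weights, the exponents in
$\langle y'\otimes t^*,Y_{W_3}(v,x)w\rangle$ are at most $e_3$ for $v\in J$
and at most $-1$ for $v\in A_+$. So $y'\otimes t^*$ annihilates $C_n(W_3)$.
\end{proof}

We now choose the data. The irreducible modules $L_h$ for $L(-\frac35,0)$ have
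lowest weights $h=0,-\frac1{20},\frac15,\frac34$. They are self-contragredient,
and $L_{-1/20}\times L_{-1/20}=L_0+L_{1/5}$ \cite{W}. This gives the following
table.
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
\text{lowest weights of }(B,M_1,M_2,N_3)&\dim\cE&(e_1,e_2,e_3)\\\hline
(h,h,0,0)&1&(-2h,0,-2h)\\
(h,0,h,0)&1&(0,-2h,-2h)\\
(h,0,0,h)&1&(0,0,0)\\
(-\frac1{20},-\frac1{20},-\frac1{20},-\frac1{20})&2&(\frac1{10},\frac1{10},0)
\end{array}$$
Under tensor products, $h(B)$ and the $e_j$ add and $\dim\cE$ multiplies. The
values $-2h=\frac1{10}$ and $-2h=-\frac32$ generate $\frac1{10}\Z$ as a
semigroup. Copies of the third row with $h=\frac15$ and $h=\frac34$ make $h(B)$
a positive integer without changing the $e_j$. Hence we can realize every
triple
\begin{equation}\label{triples}
(e_1,e_2,e_3)\in(\tfrac1{10}\Z)^3\quad\text{with}\quad
e_1+e_2-e_3\in\tfrac15\N .
\end{equation}
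When $e_3=e_1+e_2$, we can do so with $\dim\cE=1$. Then $g_j$ acts on $J$ as
the scalar $e^{-2\pi\ii e_j}$.

\subsection{Proofs of the two theorems}

\begin{proof}[Proof of Theorem \ref{fail}]
Take $D=\C^K$ and, using \eqref{triples},
\begin{equation}\label{choice}
e_1=p-\tfrac32,\qquad e_2=q-\tfrac32,\qquad e_3=\min(r-2,\,p+q-3).
\end{equation}
By Lemma \ref{count}, the denominator is finite and independent of $K$, while
the numerator is at least $K$. If $r>p+q-2$, then $e_3=e_1+e_2$, and $g_1=g_2$
has order $2$.

It remains to find commuting examples when $\min(p,q)=1$. We treat $p=1$; the
case $q=1$ is symmetric. It suffices to take $r=1$. Let $V,W_j,\Y$ be as
above, with $D=\C^K$, $\dim\cE=1$ and
$$(e_1,e_2,e_3)=(-\tfrac9{10},-\tfrac1{10},-1).$$
Put $a=2q$ and $k=2a+1$. We enlarge $V^{\otimes k}$ so that the summand
$(N_2\otimes D)^{\otimes k}$ falls into the $C_q$-subspace.

Let $\hat A=L(-\frac{22}5,0)^{\otimes5a}$ and
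$\Phi=L(-\frac{22}5,-\frac15)^{\otimes5a}$, so that $h(\Phi)=-a$. At this
central charge, $L_{-1/5}\times L_{-1/5}=L_0+L_{-1/5}$. So for the data
$(\Phi,\Phi,\Phi,\hat A)$, all three intermediate modules are $\Phi$, and the
space of four-point functions has dimension one. Let $\hat\cX_j$ and
$\hat\cZ_j$ represent a nonzero such function as in \eqref{blocks}, with
$\hat\cZ_1=\hat\cZ_2$. These operators have integral exponents, and the triple
of exponents for these data is $(a,a,2a)$.

Let $P_j=(N_j\otimes D)^{\otimes k}\subset W_j^{\otimes k}$, and let
$\pi:W_3^{\otimes k}\to M_3^{\otimes k}$ be the quotient map of
$V^{\otimes k}$-modules. The vertex operators of the ideal $J^{\otimes k}$ on
$W_j^{\otimes k}$ factor through the quotient $M_j^{\otimes k}$ and take
values in $P_j$. Form the square-zero extension
$$\widetilde V=(V^{\otimes k}\otimes\hat A)\oplus(J^{\otimes k}\otimes\Phi).$$
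The weights of its second summand are integers at least $k-a>0$. It is a
$C_2$-cofinite vertex operator algebra with commuting automorphisms
$g_j^{\otimes k}\otimes1$. Put
$$\widetilde W_j=W_j^{\otimes k}\otimes\Phi\quad(j=1,2),\qquad
\widetilde W_3=(W_3^{\otimes k}\otimes\hat A)\oplus(M_3^{\otimes k}\otimes\Phi).$$
Let $v\otimes b\in J^{\otimes k}\otimes\Phi$ act on $\widetilde W_j$ by
$Y(v,x)\otimes\hat\cX_j(b,x)$. For $j=3$ this means that it maps the second
summand to the first and annihilates the first. These are twisted modules by
the same verification as before. The mixed Jacobi identity is the tensor
product of one for $V^{\otimes k}$ and one for $\hat\cX_j$, and any product of
two of the new operators is zero.

Define
$$\widetilde\Y=(\Y^{\otimes k}\otimes\hat\cZ_1)\oplus
(\pi\Y^{\otimes k}\otimes\hat\cZ_3).$$
Duality for $V^{\otimes k}\otimes\hat A$ holds factor by factor. For
$v\otimes b$ and a functional on the first summand of $\widetilde W_3$, the
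three series \eqref{three} are those of $\Y^{\otimes k}$ and $v$, multiplied
by the three expansions of the chosen four-point function for $\hat A$. For a
functional on the second summand, all three vanish. So $\widetilde\Y$ is a
twisted intertwining operator. Its image projects onto both summands, and
these have no irreducible $\hat A$-module in common. So it is surjective.

We estimate the three dimensions as $K\to\infty$. By Part 1 of Lemma
\ref{count}, every summand of $\widetilde W_1$ containing a factor
$N_1\otimes D$ lies in $C_1(\widetilde W_1)$. Hence
$$\dim(\widetilde W_1/C_1(\widetilde W_1))=O(1).$$

The lowest weight vectors of $P_2\otimes\Phi$ occur as leading coefficients of
the new operators, with exponent $a-\frac k{10}>q-2$. As in Lemma \ref{count},
it follows that $P_2\otimes\Phi\subset C_q(\widetilde W_2)$. The rest of
$\widetilde W_2$ is a sum of $O(K^{k-1})$ irreducible
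$A^{\otimes k}\otimes\hat A$-modules. Hence
$$\dim(\widetilde W_2/C_q(\widetilde W_2))=O(K^{k-1}).$$

Finally, let $\mu$ be a functional on the lowest weight space of
$P_3\otimes\hat A$, extended by zero on all other summands and weights. These
functionals form a space of dimension $K^k$. Consider the exponents in
$\langle\mu,Y(u,x)w\rangle$. Suppose that $u\in V^{\otimes k}\otimes\hat A$ is
a homogeneous pure tensor. As in Part 2 of Lemma \ref{count}, each tensor
factor of positive weight contributes at most $-1$, and each vacuum factor
contributes $0$. If $u\in J^{\otimes k}\otimes\Phi$, the exponents are at most
$-k+2a=-1$. So $\mu$ annihilates $C_1(\widetilde W_3)$, and
$$\dim(\widetilde W_3/C_1(\widetilde W_3))\ge K^k .$$
The ratio therefore tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{noexist}]
Use \eqref{choice} with $p=q=r=n$. Take $D=\coprod_{h\ge1}D_h$ and
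$G=\langle g_1,g_2\rangle$. For $n=1$ this group has order $2$. By Part 1 of
Lemma \ref{count}, $W_1$ and $W_2$ lie in $\cC_n^G$.

For finite $K$, let $W_3^K$ be the quotient of $W_3$ by
$N_3\otimes\coprod_{h>K}D_h$. It is a surjective product of $W_1$ and $W_2$. By
Parts 2 and 3 of the lemma, it lies in $\cC_n^G$ and
$\dim(W_3^K/C_n(W_3^K))\ge K$. A $P(z)$-tensor product $T$ in $\cC_n^G$ would
map onto every $W_3^K$. Then $\dim(T/C_n(T))\ge K$ for all $K$, which is
impossible.
\end{proof}

\begin{rema}
Take the same infinite $D$, with $p,q\ge2$ and $r=p+q-1$ in \eqref{choice}.
Then $G$ has order $2$, and $W_1\boxtimes_{P(z)}W_2$ maps onto $W_3$, which is
not $C_{p+q-1}$-cofinite. So the target category in Part 1 of Theorem
\ref{tensor} is also optimal.
\end{rema}

\begin{rema}
The algebras in this section are not simple, and those in Theorem
\ref{noexist} are constructed only as M\"obius vertex algebras, which is the
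setting of \cite{H5}. We do not know whether $\cC_n^G$, for $n\ge2$, always
has $P(z)$-tensor products when $V$ is a vertex operator algebra that is not
strongly finitely generated and $G$ is not tame.
\end{rema}

\end{document}
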